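\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cP{{\mathcal P}}
\def\cF{{\mathcal F}}
\def\oG{\overleftarrow{G}}
\def\om{\overline{m}}
\def\eps{\varepsilon}
\def\zero{{\mathbf 0}}

\begin{document}

\title[Toeplitz subshifts and property (T)]{Simplices of invariant measures of Toeplitz subshifts and property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the simplices of invariant measures of Toeplitz subshifts over any countably infinite residually finite group $G$, with any totally disconnected metric compactification of $G$ as maximal equicontinuous factor. If $G$ does not have property (T), every metrizable Choquet simplex occurs. If it does, exactly the metrizable Bauer simplices occur. A Bauer simplex can always be realized so that every ergodic measure is isomorphic to the Haar measure; in particular, one can have exactly $r$ ergodic measures, all of this kind. The same classification holds for the free minimal subshifts of $\{0,1\}^G$ over an arbitrary countably infinite group.
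\end{abstract}

\maketitle

\section{Introduction}

When a countable group $G$ acts on a compact metric space $X$, the invariant probability measures, if there are any, form a metrizable Choquet simplex $\cM(X)$. The realization problem asks which simplices arise from the minimal actions of a given group. One obstruction is known: Glasner and Weiss \cite{GW} proved that if $G$ has Kazhdan's property (T), then $\cM(X)$ is a \emph{Bauer} simplex, that is, its set of extreme points is closed.

For amenable groups the problem is closely tied to Toeplitz subshifts, which go back to Jacobs and Keane \cite{JK}. Williams \cite{Wi} obtained Toeplitz $\Z$-subshifts with any finite number of ergodic measures, and Downarowicz \cite{Do91} realized all metrizable Choquet simplices in this class. Cortez and Petite \cite{CP14} extended his theorem to amenable residually finite groups. For these groups, Cortez, Drewlo, G\'omez and J\"ager \cite{CDGJ} constructed examples with exactly $r$ ergodic measures, all isomorphic to the underlying odometer, and with almost every fiber of cardinality $r$. Without residual finiteness, Cecchi and Cortez \cite{CC} realized every simplex by a minimal subshift of any congruent monotileable amenable group, and Frej and Huczek \cite{FH} modeled faces of simplices of invariant measures by free minimal Cantor actions of amenable groups.

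Much less is known without amenability. For every residually finite group, every totally disconnected metric compactification $\oG$ and every $r$, Cecchi-Bernales, Cortez and G\'omez \cite[Theorem 1.3]{CCG} constructed a Toeplitz subshift over $\oG$ with \emph{at least} $r$ ergodic measures isomorphic to the Haar measure. Their argument excludes further ergodic measures only when $G$ is amenable. Uniquely ergodic examples are given in \cite{CCG,Go}, and Cortez and G\'omez \cite{CG} found Toeplitz subshifts without invariant measures for all non-amenable residually finite groups. For an arbitrary countably infinite group, Elek \cite{El} constructed free minimal Cantor actions which have invariant measures.

We show that the obstruction of Glasner and Weiss is the only one. All simplices below are non-empty and metrizable, and $\cong$ stands for affine homeomorphism.

\begin{theorem}\label{thm:toeplitz}
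Let $\oG$ be a totally disconnected metric compactification of a countably infinite residually finite group $G$. For a Choquet simplex $K$, the following are equivalent.
\begin{enumerate}
\item There is a Toeplitz subshift $X\subseteq\{0,1\}^G$ with maximal equicontinuous factor $\oG$ and $\cM(X)\cong K$.
\item $K$ is a Bauer simplex, or $G$ does not have property (T).
\end{enumerate}
If $K$ is a Bauer simplex, $X$ can be chosen so that, for every ergodic measure $\nu$, the factor map is a measure conjugacy from $(X,\nu)$ to $\oG$ with its Haar measure.
\end{theorem}

For instance, the Toeplitz subshifts of a free group realize every Choquet simplex. For finite-dimensional simplices we obtain the sharp form of \cite[Theorem 1.3]{CCG}.

\begin{theorem}\label{thm:exact}
Let $G$ and $\oG$ be as above and let $r\geq2$. There is a Toeplitz subshift $X\subseteq\{1,\dots,r\}^G$ with maximal equicontinuous factor $\oG$ and with exactly $r$ ergodic measures $\nu_1,\dots,\nu_r$. Each $(X,\nu_i)$ is measure conjugate to $\oG$ with its Haar measure, and $\nu_i$ is the only invariant measure that maximizes the mass of $\{x:x(1_G)=i\}$.
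\end{theorem}

If we do not ask for the Toeplitz property, no assumption on the group is needed.

\begin{theorem}\label{thm:general}
Let $G$ be a countably infinite group and $K$ a Choquet simplex. There is a free minimal subshift $X\subseteq\{0,1\}^G$ with $\cM(X)\cong K$ if and only if $K$ is a Bauer simplex or $G$ does not have property (T).
\end{theorem}

The proofs first realize $K$ by a system which need not be minimal, and then make that system minimal without changing its measures. The second step is a symbolic version of the following result.

\begin{theorem}\label{thm:model}
Let $G$ be a countably infinite group and let $p\colon Y\to Z$ be a factor map from a compact metric system onto a free minimal Cantor system. There are a minimal almost 1-1 extension $\pi\colon X\to Z$, an invariant Borel set $Z_0\subseteq Z$ of full measure for all invariant measures, and an equivariant Borel injection $\Theta\colon p^{-1}(Z_0)\to X$ with $\pi\circ\Theta=p$, such that $\Theta_*\colon\cM(Y)\to\cM(X)$ is an affine homeomorphism.
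\end{theorem}

Models of this kind originate with Furstenberg and Weiss \cite{FW}. The delicate point is the surjectivity of $\Theta_*$. It was obtained by Downarowicz and Lacroix \cite{DL} for $G=\Z$, and by Cortez and G\'omez \cite{CG} when $Y$ is minimal and $Z$ is an odometer with a free orbit. We need to allow non-minimal $Y$, and to keep the alphabet when $Y$ is symbolic.

Section \ref{sec:prelim} fixes notation and collects the results we quote. In Section \ref{sec:simplex} we construct extensions with a prescribed simplex; for groups without property (T), almost invariant random thresholds take the place of F\o lner tilings. Section \ref{sec:model} proves Theorem \ref{thm:model}, using paradoxical patterns to exclude unwanted measures. Theorems \ref{thm:toeplitz} and \ref{thm:exact} are proved in Section \ref{sec:toeplitz}, and Theorem \ref{thm:general} in Section \ref{sec:general}.

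\section{Preliminaries}\label{sec:prelim}

\subsection{Dynamical systems and invariant measures}
Throughout, $G$ is a countably infinite group. We fix finite symmetric sets $\{1_G\}=B_0\subseteq B_1\subseteq\cdots$ with union $G$ and $B_rB_s\subseteq B_{r+s}$, namely the balls of a proper length function.

A \emph{system} is a non-empty compact metric space on which $G$ acts by homeomorphisms. It is \emph{free} if all stabilizers are trivial, \emph{minimal} if all orbits are dense, and \emph{strictly ergodic} if it is minimal and has exactly one invariant probability measure. A factor map between minimal systems is \emph{almost 1-1} if some fiber is a singleton. The points with this property then form a residual set.

We write $\mu(f)=\int f\,d\mu$. For a Borel subset $E$ of a system, $\om(E)$ denotes the supremum of $\mu(E)$ over the invariant probability measures, with $\sup\emptyset=0$. We call $E$ \emph{null} if $\om(E)=0$. In a free Cantor system, finite sets have clopen neighborhoods with arbitrarily small $\om$, because a small neighborhood of a point has many disjoint translates.

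For $D=(d_1,\dots,d_n)\in G^n$ put $A_Df(x)=\frac1n\sum_jf(d_jx)$.

\begin{lemma}\label{lem:sampling}
Let $\mu_1,\dots,\mu_r$ be ergodic measures of a system, $\cF$ a finite set of Borel functions with values in $[-1,1]$, and $\delta>0$. There are $c,C>0$ such that for every $n$ some $D\in G^n$ satisfies
\[
\mu_i\Big\{\max_{\psi\in\cF}|A_D\psi-\mu_i(\psi)|\geq\delta\Big\}\leq Ce^{-cn}\qquad(1\leq i\leq r).
\]
\end{lemma}
\begin{proof}
Consider the vector $(\psi-\mu_i(\psi))_{i,\psi}$ in $\bigoplus_{i,\psi}L^2(\mu_i)$. The element of least norm in the closed convex hull of its orbit is invariant, so it is zero by ergodicity. Hence there is a finitely supported probability $p$ on $G$ such that, for each $i$, outside a set of $\mu_i$-measure at most $e^{-n}$,
\[
\Big|\sum_gp(g)\psi(gx)-\mu_i(\psi)\Big|<\delta/2\quad\text{for all }\psi\in\cF.
\]
Choose $d_1,\dots,d_n$ independently with law $p$. By Hoeffding's inequality and Fubini's theorem, the sum of the $r$ measures in the statement has expectation at most $r(e^{-n}+2|\cF|e^{-n\delta^2/8})$.
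\end{proof}

\subsection{Subshifts over a system and Toeplitz subshifts}
An \emph{alphabet} is a compact metric space $\Sigma$ with two distinguished isolated points $0$ and $1$. Infinite alphabets are needed only for Theorem \ref{thm:model}. The group acts on $\Sigma^G$ by $(gx)(h)=x(hg)$.

Given a minimal system $Z$, let $\Omega_\Sigma=Z\times\Sigma^G$ with the diagonal action, let $\Omega=\Omega_{\{0,1\}}$, and let $\pi$ be the projection to $Z$. A map is \emph{over $Z$} if it preserves the $Z$-coordinate. A \emph{subshift over $Z$} is a non-empty closed invariant set $Y\subseteq\Omega_\Sigma$; by minimality, $\pi(Y)=Z$. We say that $Y$ \emph{vanishes on} $V\subseteq Z$ if $y(g)=0$ whenever $(z,y)\in Y$ and $gz\in V$.

The next lemma is the usual semicocycle construction (see \cite{Do05}).

\begin{lemma}\label{lem:semicocycle}
Let $R\subseteq Z$ be non-empty and invariant, let $\xi\colon R\to\Sigma$ be continuous, and put $x_z(g)=\xi(gz)$. The closure $X_\xi$ of $\{(z,x_z):z\in R\}$ is minimal, and its fiber over each $z\in R$ is a singleton.
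\end{lemma}
\begin{proof}
The claim about fibers follows from the continuity of $z\mapsto x_z$ on $R$. A non-empty closed invariant subset of $X_\xi$ projects onto $Z$, so it contains every $(z,x_z)$.
\end{proof}

Let $\Sigma$ be finite. A point $x\in\Sigma^G$ is a \emph{Toeplitz array} if for each $g$ there is a finite index subgroup $\Gamma$, which can be taken normal, such that $x$ is constant on $\Gamma g$. Its orbit closure is a \emph{Toeplitz subshift}. Composition with $g\mapsto g^{-1}$ turns our shift into the one used in \cite{CCG} and preserves Toeplitz arrays.

A \emph{totally disconnected metric compactification} $\oG$ is a metrizable profinite group containing $G$ as a dense subgroup. Under left multiplication it is a free strictly ergodic Cantor system, and it is the maximal equicontinuous factor of each of its minimal almost 1-1 extensions (see \cite[Section 2]{CCG}). For $Z=\oG$ and finite $\Sigma$, the points $x_z$ of Lemma \ref{lem:semicocycle} are Toeplitz arrays, since $\xi$ is constant on $R\cap Hgz$ for some open normal subgroup $H$ depending on $gz$.

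We will recognize positions by means of the following observation. Call a finite subset $N$ of a group \emph{rigid} if $Na=N$ implies that $a$ is the identity.

\begin{lemma}\label{lem:rigid}
Let $N_0$ be a finite subset of a group with $|N_0|\geq2$. For $1\leq i\leq n$ let $N_i=N_{i-1}\cup\{w_i\}$, where $w_i\notin N_{i-1}N_{i-1}^{-1}N_{i-1}$. If $N_1a\subseteq N_n$, then $a$ is the identity. In particular, $N_1$ is rigid.
\end{lemma}
\begin{proof}
If $n\geq2$ and $w_n\in N_1a$, then another element of $N_1a$ lies in $N_{n-1}$, whence $w_n\in N_1N_1^{-1}N_{n-1}$. This is excluded, so by induction $N_1a=N_1$. Since $|N_0|\geq2$, the set $N_0a$ meets $N_0$, so $a\in N_0^{-1}N_0$. Therefore $w_1a\notin N_0$, that is, $w_1a=w_1$.
\end{proof}

\subsection{Choquet simplices, property (T) and tilings}
We use the following known results.

\begin{enumerate}
\item[(F1)] If $G$ has property (T), then $\cM(X)$ is empty or a Bauer simplex for every system $X$ \cite{GW}.
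\item[(F2)] If $G$ does not have property (T), it has a weakly mixing probability measure preserving action with sets $E_n$ of measure $1/2$ such that the measure of $gE_n\triangle E_n$ tends to $0$ for each $g$. This is due to Connes and Weiss \cite{CW}; see \cite[Theorem 6.3.4]{BHV} and its proof.
\item[(F3)] A Bauer simplex is affinely homeomorphic to the set of probability measures on its extreme boundary. Every metrizable Choquet simplex is the inverse limit of a sequence of finite-dimensional simplices under affine surjections \cite{LL}.
\end{enumerate}

An equivalence relation on a free Cantor system $Z$ is a \emph{clopen tiling} if its classes are $T(z)z$, where $T(z)\subseteq G$ is finite and locally constant in $z$.

\begin{enumerate}
\item[(F4)] If $G$ is amenable, then for every finite $T\subseteq G$ and $\eps>0$ there is a clopen tiling for which the set of $z$ whose class does not contain $Tz$ has $\om<\eps$. See \cite{DH} or \cite[Theorem 3.13]{KS}; the points not covered by the quasitiling are taken as singleton classes.
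\end{enumerate}

\section{Extensions with a prescribed simplex}\label{sec:simplex}

In this section $Z$ is a strictly ergodic Cantor system with invariant measure $m$, and $V\neq Z$ is a clopen set. Note that $m$ has no atoms.

\subsection{Bauer simplices}

\begin{proposition}\label{prop:bauer}
For every Bauer simplex $K$ there is a subshift $Y\subseteq\Omega$ over $Z$, vanishing on $V$, such that $\cM(Y)\cong K$ and $\pi\colon(Y,\mu)\to(Z,m)$ is a measure conjugacy for every ergodic $\mu$.
\end{proposition}
\begin{proof}
Regard the extreme boundary of $K$ as a compact set $E\subseteq[0,1]^\N$. Choose pairwise disjoint non-empty clopen sets $U_j\subseteq Z\setminus V$ converging to a point $z_*$, and continuous, at most two-to-one surjections $u_j\colon U_j\to[0,1]$. Consider the triples $(e,z,y)\in E\times\Omega$ such that, for all $g$ and $j$,
\begin{itemize}
\item $y(g)=1$ if $gz\in U_j$ and $u_j(gz)<e_j$;
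\item $y(g)=0$ if $gz\in U_j$ and $u_j(gz)>e_j$, or if $gz\notin\{z_*\}\cup\bigcup_iU_i$.
\end{itemize}
They form a closed invariant set, where $G$ acts trivially on $E$. Let $Y$ be its projection to $\Omega$. If $e_j<e_j'$, every orbit visits the non-empty open set $u_j^{-1}((e_j,e_j'))$. Thus $(z,y)$ determines $e$, and we get a continuous invariant surjection $Y\to E$.

For fixed $e$, the point $z$ determines $y$ except for countably many $z$. So the fiber of $Y$ over $e$ carries exactly one invariant measure $\mu_e$, and $\pi$ is a conjugacy for it. The induced continuous affine map from $\cM(Y)$ to the probability measures on $E$ is onto, because its image contains the point masses. It is injective, because the conditional measures of an invariant measure over $E$ are invariant, hence equal to $\mu_e$. The ergodic measures are therefore the $\mu_e$.
\end{proof}

\subsection{Groups without property (T)}
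In this subsection $G$ does not have property (T), and alphabets are finite.

\begin{proposition}\label{prop:nonT}
For every Choquet simplex $K$ there is a subshift $Y\subseteq\Omega$ over $Z$, vanishing on $V$, with $\cM(Y)\cong K$.
\end{proposition}

Let $q\geq2$ be a power of $2$, let $F\subseteq G$ be finite and let $\eps>0$. Coding a product of $\log_2q$ copies of the action in (F2), we obtain a weakly mixing invariant measure $\gamma$ on $\{1,\dots,q\}^G$ with
\begin{equation}\label{eq:gamma}
\gamma\{u:u(1_G)=j\}=1/q\ \text{ for all }j,\qquad
\gamma\{u:u\text{ is not constant on }F\}<\eps.
\end{equation}
Its product with any ergodic measure is ergodic. The first lemma is an argument of \cite{GW}, carried out relative to $Z$.

\begin{lemma}\label{lem:dense}
The ergodic measures are dense in $\cM(\Omega_\Sigma)$.
\end{lemma}
\begin{proof}
By the Krein--Milman theorem it suffices to approximate the midpoint of two ergodic measures $\mu_1,\mu_2$. A typical ergodic component $\lambda$ of their relatively independent joining over $(Z,m)$ is a measure on $Z\times\Sigma^G\times\Sigma^G$ with marginals $\mu_1,\mu_2$. Take $\gamma$ as in \eqref{eq:gamma} with $q=2$ and $1_G\in F$. The image of $\lambda\times\gamma$ under $(z,x_1,x_2,u)\mapsto(z,(x_{u(g)}(g))_g)$ is ergodic. On sets depending only on $z$ and on the coordinates in $F$, it differs from $(\mu_1+\mu_2)/2$ by at most $\eps$.
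\end{proof}

Let $\zero$ be the constant configuration $0$. A \emph{code} is a continuous equivariant map $\Omega_\Lambda\to\Omega_\Sigma$ over $Z$ which sends each $(z,\zero)$ to $(z,\zero)$. The next lemma is the main step. It is essential that (1) holds at every point, because invariant measures on the image of a code need not lift when $G$ is not amenable. We use the maximum norm on $\mathbb R^p$.

\begin{lemma}\label{lem:erase}
Let $\mu_1,\dots,\mu_r\in\cM(\Omega_\Sigma)$ be ergodic, let $f\colon\Omega_\Sigma\to[-1,1]^p$ be locally constant and zero on $Z\times\{\zero\}$, and let $\eps>0$. There are a code $\Psi\colon\Omega_\Lambda\to\Omega_\Sigma$, a tuple $D$ and measures $\mu_i'\in\cM(\Omega_\Lambda)$ such that:
\begin{enumerate}
\item for every $\omega\in\Omega_\Lambda$ there are $i$ and $t\in[0,1]$ with $\|A_Df(\Psi\omega)-t\mu_i(f)\|<\eps$;
\item $\|\Psi_*\mu_i'(f)-\mu_i(f)\|<\eps$ for every $i$.
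\end{enumerate}
\end{lemma}
\begin{proof}
Let $F\ni1_G$ be a finite set such that $f(z,x)$ depends only on $z$ and $x|_F$. Fix a power of two $q>\max(1,13/\eps)$, and take $\gamma$ as in \eqref{eq:gamma} with $1/q$ in place of $\eps$. Put $\Lambda=\Sigma\times\{1,\dots,q\}$, with zero symbol $(0,1)$, and write points of $\Omega_\Lambda$ as $\omega=(z,x,u)$. We also regard $f$ as a function of $\omega$. The measures $\mu_i'=\mu_i\times\gamma$ are ergodic.

For $1\leq j\leq q$ let $I_j$ be the indicator of $\{u(1_G)=j\}$, and let $I_0$ be the indicator of the event that $u$ is not constant on $F$. Let $\cF$ consist of $I_0,\dots,I_q$ and the coordinates of $fI_1,\dots,fI_q$. For a large $n$, take $D\in G^n$ from Lemma \ref{lem:sampling} with $\delta=q^{-2}$. The clopen set
\[
H=\bigcup_{i=1}^r\{\omega:|A_D\psi(\omega)-\mu_i'(\psi)|<q^{-2}\text{ for all }\psi\in\cF\}
\]
satisfies $\mu_i'(H^c)\leq Ce^{-cn}$, with $c,C$ independent of $n$.

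Let $T=FD\cup(FD)^{-1}\cup\{1_G\}$. Let $h(\omega)$ be the least $a\in\{0,\dots,q\}$ with $T^a\omega\not\subseteq H$, and put $h(\omega)=q+1$ if there is none. Then $h$ is locally constant, and $|h(g\omega)-h(\omega)|\leq1$ for $g\in T$. Define $\Psi(\omega)=(z,x')$ by
\[
x'(g)=\begin{cases}x(g)&\text{if }u(g)<h(g\omega),\\0&\text{otherwise.}\end{cases}
\]

To prove (1), put $a=h(\omega)$. If $a=0$, then $x'$ is zero on $FD$ and we take $t=0$. If $a\geq1$, then $\omega\in H$; let $i$ be an index witnessing this. Suppose that $d$ is an entry of $D$ and that $u$ has the constant value $j$ on $Fd$. Then $f(d\Psi\omega)=f(d\omega)$ if $j\leq a-2$, and $f(d\Psi\omega)=0$ if $j\geq a+1$. Since $A_DI_j(\omega)<2/q$ for $0\leq j\leq q$, the equality
\[
f(d\Psi\omega)=\sum_{1\leq j\leq a-2}(fI_j)(d\omega)
\]
fails for at most a proportion $6/q$ of the entries. With $t=\max(a-2,0)/q$ we get
\[
\|A_Df(\Psi\omega)-t\mu_i(f)\|\leq 12/q+q\cdot q^{-2}<\eps.
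\]

For (2), observe that $x'|_F=x|_F$ unless $T^qF\omega\not\subseteq H$. This event has $\mu_i'$-measure at most $|F|(2|F|n+1)^qCe^{-cn}$, which is less than $\eps/2$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonT}]
As in \cite{Do91,CP14}, we approximate $K$ by finite-dimensional simplices. By Proposition \ref{prop:bauer} we may assume that $K$ is not a point. By (F3), $K=\varprojlim(\Delta_k,\alpha_k)$ with affine surjections $\alpha_k\colon\Delta_{k+1}\to\Delta_k$, and we may take $\Delta_1$ to be a segment. The preimage of a vertex is a face, so there are vertices $v_k\in\Delta_k$ with $\alpha_k(v_{k+1})=v_k$.

Let $o=m\times\delta_\zero$, for any alphabet. Enumerate as $f_1,f_2,\dots$ the functions $1_E(z,x)-1_E(z,\zero)$, with $E\subseteq\Omega$ clopen. All invariant measures project to $m$, so $d(\mu,\nu)=\sum_l2^{-l}|\mu(f_l)-\nu(f_l)|$ is a convex metric for the topology of $\cM(\Omega)$.

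We construct codes $\Phi_k\colon\Omega_{\Sigma_k}\to\Omega$, with images $Y_k$, and affine injections
\[
\iota_k\colon\Delta_k\to M_k:=(\Phi_k)_*\cM(\Omega_{\Sigma_k}),\qquad\iota_k(v_k)=o,
\]
such that
\begin{enumerate}
\item[(a)] $Y_{k+1}\subseteq Y_k$;
\item[(b)] $d(\iota_{k+1}(v),\iota_k(\alpha_kv))<\eps_k$ for all $v\in\Delta_{k+1}$;
\item[(c)] every measure in $\cM(Y_{k+1})$ is within $\eps_k$ of $\iota_k(\Delta_k)$.
\end{enumerate}
Here $\eps_k>0$ may be chosen arbitrarily after stage $k$. To start, let $\Phi_1\colon\Omega\to\Omega$ replace $x(g)$ by $0$ whenever $gz\in V$. Then $M_1\neq\{o\}$, so $\iota_1$ exists.

Suppose that stage $k$ is done, and let $w_0=v_{k+1},w_1,\dots,w_r$ be the vertices of $\Delta_{k+1}$. The convex set $M_k$ has no isolated points. By Lemma \ref{lem:dense}, there are ergodic $\mu_1,\dots,\mu_r\in\cM(\Omega_{\Sigma_k})$ whose images $\nu_i=(\Phi_k)_*\mu_i$ satisfy $d(\nu_i,\iota_k(\alpha_kw_i))<\eps_k/2$, and such that $o,\nu_1,\dots,\nu_r$ are distinct. Being ergodic, these measures are affinely independent.

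Apply Lemma \ref{lem:erase} to $f=(f_l\circ\Phi_k)_{l\leq p}$ and $\eps$, and put $\eta=\eps+2^{1-p}$. Define $\Phi_{k+1}=\Phi_k\circ\Psi$, $\iota_{k+1}(w_0)=o$ and $\iota_{k+1}(w_i)=(\Phi_{k+1})_*\mu_i'$. Then (a) holds and $d(\iota_{k+1}(w_i),\nu_i)\leq\eta$. Affine independence is detected by finitely many $f_l$, so it is an open condition. Thus, if $\eta<\eps_k/2$ is small enough, $\iota_{k+1}$ is injective and (b) holds.

If $\nu\in\cM(Y_{k+1})$, then $\nu(f_l)=\nu(A_Df_l)$. At every point of $Y_{k+1}$, the vector $(A_Df_l)_{l\leq p}$ is within $\eps$ of the convex hull of $0$ and the vectors $(\nu_i(f_l))_{l\leq p}$. Integrating, we see that $\nu$ is within $\eta$ of the convex hull of $o,\nu_1,\dots,\nu_r$. This gives (c).

It remains to choose $\eps_k$. View $\iota_k$ as a map on $K$. The compact sets
\[
E_k=\{(a,b)\in K^2:d(\iota_ja,\iota_jb)\geq1/k\text{ for some }j\leq k\}
\]
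cover the complement of the diagonal. The two points of a pair in $E_k$ have different projections to $\Delta_k$, so $d(\iota_ka,\iota_kb)\geq\delta_k$ on $E_k$ for some $\delta_k\in(0,1]$. Take $\eps_k=2^{-k-2}\min_{j\leq k}\delta_j$. By (b), the maps $\iota_k$ converge uniformly to a continuous affine map $\iota$, which is within $\delta_k/4$ of $\iota_k$ for each $k$. Hence $\iota$ is injective. For $Y=\bigcap_kY_k$, property (a) gives $\iota(K)\subseteq\bigcap_k\cM(Y_k)=\cM(Y)$, and (c) gives the reverse inclusion.
\end{proof}

\section{Almost 1-1 models with the same invariant measures}\label{sec:model}

In this section $G$ is any countably infinite group and $Z$ is a free minimal Cantor system. We prove the following symbolic form of Theorem \ref{thm:model}.

\begin{proposition}\label{prop:model}
Let $V_0\subsetneq V$ be clopen subsets of $Z$, and let $Y\subseteq\Omega_\Sigma$ be a subshift over $Z$ vanishing on $V$. There are a minimal subshift $X\subseteq\Omega_\Sigma$ over $Z$, an invariant Borel set $Z_0\subseteq Z$ with null complement, and an equivariant Borel injection $\Theta\colon Y\cap\pi^{-1}(Z_0)\to X$ over $Z$, such that $X$ vanishes on $V_0$, the map $\pi\colon X\to Z$ is almost 1-1, and $\Theta_*\colon\cM(Y)\to\cM(X)$ is an affine homeomorphism.
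\end{proposition}

Following the idea of \cite{Wi,FW,DL}, we write fixed pieces of $Y$ on sparse and increasingly large regions, and we store elsewhere the symbols that get overwritten. New invariant measures could come from the boundaries between regions. When $G$ is not amenable these boundaries are large, and we rule out such measures by decorating them with patterns that have small mass for all invariant measures.

\subsection{Sets which are small for all invariant measures}
Binary subshifts without invariant measures were constructed for all non-amenable groups in \cite{FKSV}. We need a version supported on a prescribed set.

\begin{lemma}\label{lem:paradox}
If $G$ is not amenable and $U\subseteq Z$ is non-empty and clopen, there is a subshift $P\subseteq\Omega$ over $Z$ which vanishes on $Z\setminus U$ and has no invariant measure.
\end{lemma}
\begin{proof}
By F\o lner's criterion and minimality, there is a finite symmetric set $S\ni1_G$ with $SU=Z$ and $|SF|\geq2|F|$ for all finite $F\subseteq G$. Let $a$ be an integer with $|S|\leq2^a$. Given $n$, a greedy choice along a fine clopen partition gives a clopen set $C$ such that the sets $gC$, $g\in S^n$, are disjoint and $S^{2n}C=Z$. Put $T=S^{2n+2an+1}$ and $C_z=\{g:gz\in C\}$. For finite $F\subseteq C_z$ we have $S^{2an+1}F\subseteq S^{2n}(C_z\cap TF)$, and so $|C_z\cap TF|\geq2|F|$. By Hall's theorem there are maps $t_1,t_2\colon C_z\to T$ such that $(i,g)\mapsto t_i(g)g$ is an injection $\{1,2\}\times C_z\to C_z$.

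The triples $(z,t_1,t_2)$ with this property form a compact system. In it, the set $\{z\in C\}$ is mapped into itself by two piecewise translations which are injective and have disjoint images. Finitely many translates of this set cover the system, so there is no invariant measure.

Each of the disjoint sets $S^ng$, $g\in C_z$, contains at least $|S^{n-1}|/|S|\geq2^{n-1-a}$ elements $h$ with $hz\in U$. On the other hand, $\log_2|T|^2=O(n)$. For large $n$ we can therefore write $(t_1(g),t_2(g))$ in binary on the first of these elements, in a fixed order of $S^n$, and write $0$ everywhere else. This embeds the system into $\Omega$.
\end{proof}

Fix $z_*\in V\setminus V_0$. Choose pairwise disjoint non-empty clopen sets $U_1,U_2,\dots$ and $V_1',V_2',\dots$ in $V\setminus(V_0\cup\{z_*\})$, both sequences converging to $z_*$. Let $(s_k)_{k\geq1}$ list every element of $G$ infinitely often. We now define clopen sets $Q_k\subseteq\Omega_\Sigma$ with
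\begin{equation}\label{eq:Qsmall}
\om(Q_k)\leq1/k,
\end{equation}
and increasing positive integers $\rho_k$ with $s_k\in B_{\rho_k}$.

\smallskip
\emph{Non-amenable case.} Let $P_k$ be given by Lemma \ref{lem:paradox} for $U_k$. It has a clopen neighborhood $Q_k'\subseteq\Omega$ with $\om(Q_k')\leq1/k$. Indeed, otherwise a weak$^*$ limit would give an invariant measure charging $P_k$, and its normalized restriction would belong to $\cM(P_k)$. Let $Q_k$ be the preimage of $Q_k'$ under the continuous equivariant map $(z,x)\mapsto(z,x')$, where $x'(g)=1$ exactly when $gz\in U_k$ and $x(g)=1$. Take $\rho_k$ so large that membership in $Q_k$ depends only on $z$ and on the symbols $x(g)$ with $g\in B_{\rho_k}$ and $gz\in U_k$.

Since $P_k\subseteq Q_k$, $\pi(P_k)=Z$ and $Q_k$ is open, compactness gives for every finite $L\subseteq G$ a locally constant map $c\mapsto p_{k,L,c}\in\{0,1\}^G$ on $Z$ such that
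\begin{equation}\label{eq:patch}
g(c,p_{k,L,c})\in Q_k\quad\text{for all }g\in L.
\end{equation}

\emph{Amenable case.} There are clopen tilings $\cR_1\subseteq\cR_2\subseteq\cdots$ such that the sets
\[
Q_k=\{(z,x):(z,s_kz)\notin\cR_k\}
\]
satisfy \eqref{eq:Qsmall}. To see this, let $\cR_0$ be equality, and let $T$ be a finite set such that the $\cR_{k-1}$-class of each $z$ lies in $Tz$. Apply (F4) to $T\cup Ts_k$ and $1/k$. Obtain $\cR_k$ by merging those $\cR_{k-1}$-classes that are contained in a common class of the resulting tiling.

\subsection{Construction of the regions}
Put $r_0=1$. We define inductively integers $r_n$ and clopen sets $C_n,O_n,V_n$, with $z_*\notin O_n$. Stage $n\geq1$ has four steps.

\smallskip
\textbf{Step 1.} Choose $r_n\geq\max(14r_{n-1},\rho_n)$ and a locally constant map $z\mapsto F_n(z)$ with
\[
B_{14r_{n-1}}\subseteq F_n(z)\subseteq B_{r_n}.
\]
In the non-amenable case take $F_n(z)=B_{r_n}$. In the amenable case let $F_n(z)z$ be the $\cR_n$-saturation of $B_{14r_{n-1}}z$, and take $r_n$ large enough.

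\smallskip
\textbf{Step 2.} Choose a clopen partition $\cP_n$ of $Z$ with the following property: if $z,z'$ lie in the same atom and $g\in B_{r_n}$, then $d(gz,gz')<1/n$, and $gz\in O_i\Leftrightarrow gz'\in O_i$ for all $i<n$. Choose finitely many points $\omega_{n,j}\in Y$ such that every $\omega\in Y$ is within $1/n$ of some $\omega_{n,j}$ lying over the same atom as $\omega$. Pick $c_{n,j}$ in the atom of $\pi(\omega_{n,j})$ so that these points and $z_*$ lie in pairwise different orbits.

\smallskip
\textbf{Step 3.} Let $V_n$ be one of the sets $V_i'$, with larger index than those used before, which is disjoint from $O_1,\dots,O_{n-1}$ and from all the sets $B_{r_n}c_{n,j}$. By minimality there are injections $t_{n,j}\colon B_{r_n}\to G$ with $t_{n,j}(f)c_{n,j}\in V_n$ for all $f$.

\smallskip
\textbf{Step 4.} Choose clopen neighborhoods $C_{n,j}$ of the points $c_{n,j}$, each inside its atom, and put
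\[
C_n=\bigcup_jC_{n,j},\qquad O_n=\bigcup_{c\in C_n}F_n(c)c.
\]
We take the neighborhoods so small that:
\begin{enumerate}
\item[(a)] the sets $gC_{n,j}$, for all $j$ and $g\in B_{9r_n}$, are pairwise disjoint;
\item[(b)] $\om(B_{3r_n}C_n)<2^{-n}$;
\item[(c)] $O_n$ is disjoint from $V_n\cup\{z_*\}$;
\item[(d)] the sets $t_{n,j}(f)C_{n,j}$, for all $j$ and $f\in B_{r_n}$, are pairwise disjoint subsets of $V_n$.
\end{enumerate}

The disjoint finite sets $F_n(c)c$, $c\in C_n$, are the \emph{regions of level $n$}. Let $O=\bigcup_nO_n$. For $w\in O$ let $\ell(w)$ be the least $n$ with $w\in O_n$, and put $\lambda(w)=(n,c)$, where $F_n(c)c$ is the region of that level containing $w$. For $w\notin O$ put $\ell(w)=\lambda(w)=\infty$.

The symbols overwritten on $O_n$ will be stored in $V_n$. If $\lambda(w)=(n,c)$, $c\in C_{n,j}$ and $w=fc$, put $\tau(w)=t_{n,j}(f)c$. By (d), $\tau\colon O\to V$ is an injective piecewise translation. Since $V_n$ misses $O_1,\dots,O_n$, we have $\ell(\tau w)>\ell(w)$. Hence, starting at any $z\in Z$ and applying $\tau^{-1}$ as long as possible, we stop after finitely many steps at a point $b(z)z$, with $b(z)\in G$.

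The map $b$ is locally constant on $Z\setminus\{z_*\}$. Indeed, it equals $1_G$ outside the closed set $\{z_*\}\cup\bigcup_{n\geq1}V_n$. On $V_n$ the claim follows by induction on $n$: the set $V_n\cap\tau(O)$ is clopen, and $\tau^{-1}$ moves it by locally constant group elements into $O_n$, which misses $z_*$ and all $V_i$ with $i\geq n$. Consequently the function
\[
\phi\colon Y\to\Sigma,\qquad\phi(z,y)=y(b(z)),
\]
is continuous at all points with $z\neq z_*$.

Let $Z_0$ be the set of $z\notin Gz_*$ such that every $w\in Gz$ lies in only finitely many of the sets $B_{3r_n}C_n$, and leaves $O$ after finitely many applications of $\tau$. Its complement is null. For the first condition this follows from (b) and the Borel--Cantelli lemma. For the second, $\tau^i$ maps the set of points that never leave $O$ into $\bigcup_{n\geq i}V_n$, preserving every invariant measure, and the sets $V_n$ are disjoint. Finally, put
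\[
R=\Big(G\cdot\bigcap_i\bigcup_{n\geq i}C_n\Big)\setminus Gz_*.
\]
Each $C_n$ meets all atoms of $\cP_n$, so the invariant set $R$ is residual. Note that $R\subseteq O$.

\subsection{Boundaries between regions}
Define
\[
J_k=\{w\in Z:\lambda(w)\neq\lambda(s_kw)\text{ and }\min(\ell(w),\ell(s_kw))\geq k\}.
\]
For $w\in J_k$ this minimum is finite, and we call it the \emph{height} of $w$. The points of $J_k$ of height $n$ form a clopen subset of $B_{2r_n}C_n$. Let $J_k^n$ be the set of those of height at most $n$.

In this subsection distances are measured along orbits: $w'$ is within $r$ of $w$ if $w'\in B_rw$. Join two points of $J_k$ by an edge if they are within $2\rho_k$ of each other. The connected components of this graph are the \emph{$k$-clusters}.

\begin{lemma}\label{lem:clusters}
Let $n\geq k$.
\begin{enumerate}
\item The components of $J_k^n$ have diameter at most $10r_n$. Hence, if $w\in J_k$ and $J_k\cap B_{12r_n}w\subseteq J_k^n$, the $k$-cluster of $w$ is a component of $J_k^n$.
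\item Every $k$-cluster in $Z_0\cup R$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on $n$, starting from $J_k^{k-1}=\emptyset$. It is enough to consider a component which contains a point of height $n$. Each such point is within $2r_n$ of a point of $C_n$. If two of them are joined by a path whose interior lies in $J_k^{n-1}$, their distance is at most $10r_{n-1}+4\rho_k\leq5r_n$. The corresponding points of $C_n$ are then within $9r_n$, so they coincide by (a). Thus all points of height $n$ in the component are within $2r_n$ of a single $c\in C_n$. Every other point of the component is within $10r_{n-1}+2\rho_k\leq3r_n$ of one of them, hence within $5r_n$ of $c$. The second assertion follows because $2\rho_k\leq2r_n$.

(2) We check the hypothesis of (1) for some $n\geq k$. A point of height $i>n$ in $B_{12r_n}w$ forces $w\in B_{3r_i}C_i$. For $w\in Z_0$ this is impossible if $n$ is large. For $w\in R$, there is $n\geq k$ with $w\in B_{r_n}c$ for some $c\in C_{n+1}$. If $w'\in B_{12r_n}w$, both $w'$ and $s_kw'$ lie in $B_{14r_n}c\subseteq F_{n+1}(c)c$. So either $\ell\leq n$ at one of them, or $\lambda(w')=\lambda(s_kw')=(n+1,c)$.
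\end{proof}

Let $W=Z\setminus(O\cup V_0\cup\bigcup_kU_k)$. We define $\xi\colon(Z_0\cup R)\setminus W\to\Sigma$ as follows, using the order given by a topological embedding $Z\subseteq\mathbb R$.
\begin{itemize}
\item On $V_0$, put $\xi=0$.
\item Let $w\in U_k$. Suppose that $G$ is not amenable and $w$ is within $\rho_k$ of a $k$-cluster. This cluster is unique and finite. Write it as $Lc$, where $c$ is its least point, write $w=hc$, and put $\xi(w)=p_{k,L,c}(h)$. In all other cases put $\xi(w)=0$.
\item For the remaining $w\in O$, write $\lambda(w)=(n,c)$ with $c\in C_{n,j}$ and $w=fc$, and put $\xi(w)=\phi(f\omega_{n,j})$.
\end{itemize}
For $z\in R$ let $x_z(g)=\xi(gz)$. Then
\begin{equation}\label{eq:boundary}
z\in R\cap J_k\quad\Longrightarrow\quad(z,x_z)\in Q_k.
\end{equation}
In the non-amenable case this follows from \eqref{eq:patch} and the choice of $\rho_k$. In the amenable case all regions of level at least $k$ are $\cR_k$-saturated, so $z\in J_k$ implies $(z,s_kz)\notin\cR_k$.

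\subsection{Fibers and invariant measures}
Let $z\in Z_0\cup R$. We call a sequence $z_i\to z$ of points of $R$ \emph{tame} if, whenever $gz,hz\notin O$, we have $\lambda(gz_i)=\lambda(hz_i)$ for all large $i$.

\begin{lemma}\label{lem:tame}
If $z_i\to z$ is tame and $gz\notin W$, then $\xi(gz_i)=\xi(gz)$ for all large $i$.
\end{lemma}
\begin{proof}
The sets $V_0$ and $O\setminus(V_0\cup\bigcup_kU_k)$ are open, the latter because $z_*\notin O$, and $\xi$ is locally constant on them. So suppose that $gz\in U_k$.

For each $h\in G$ we have $hz_i\in J_k\Leftrightarrow hz\in J_k$ for large $i$. If $hz$ or $s_khz$ lies in $O$, this holds because membership in $J_k$ is constant near $hz$. Otherwise $hz\notin J_k$, and $hz_i\notin J_k$ for large $i$ by tameness. Thus, if no $k$-cluster is within $\rho_k$ of $gz$, the same is eventually true of $gz_i$. If there is one, write it as $Laz$, where $az$ is its least point. Since $L$ is finite, for large $i$ the set $Laz_i$ is a $k$-cluster with least point $az_i$, and $p_{k,L,az_i}=p_{k,L,az}$.
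\end{proof}

If $z\in R$, every sequence in $R$ converging to $z$ is tame. Hence $\xi|_R$ is continuous, and Lemma \ref{lem:semicocycle} gives a minimal almost 1-1 extension $X=X_{\xi|_R}$ of $Z$. It vanishes on $V_0$. On $Y_0=Y\cap\pi^{-1}(Z_0)$ define
\begin{equation}\label{eq:theta}
\theta(z,y)=\begin{cases}y(b(z))&\text{if }z\in W,\\ \xi(z)&\text{if }z\notin W,\end{cases}
\qquad\Theta(\omega)=\big(\pi(\omega),(\theta(g\omega))_{g\in G}\big).
\end{equation}

\begin{lemma}\label{lem:fibers}
The map $\Theta$ is injective, and $\Theta(Y_0)\subseteq X$. Moreover, $X\setminus\Theta(Y_0)$ is contained in a null set.
\end{lemma}
\begin{proof}
\emph{Injectivity.} By equivariance it suffices to recover $y(1_G)$ from $\Theta(z,y)$. If $z\in V$, then $y(1_G)=0$. Otherwise, apply $\tau$ to $z$ until reaching a point $hz\notin O$. This point is $z$ or lies in some $V_n$ with $n\geq1$, so $hz\in W$. As $z\notin\tau(O)$, we have $b(hz)h=1_G$. Therefore $\theta(h(z,y))=y(1_G)$.

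\emph{The image lies in $X$.} Let $\omega\in Y_0$ and $z=\pi(\omega)$. Choose $\omega_{n,j_n}\to\omega$ with $\pi(\omega_{n,j_n})$ in the $\cP_n$-atom of $z$, and choose $z_n\in C_{n,j_n}\cap R$. Then $z_n\to z$. If $gz\notin O$, then for large $n$ we have $g\in F_n(z_n)$ and, by Step 2, $gz_n\notin O_1\cup\dots\cup O_{n-1}$. Thus $\lambda(gz_n)=(n,z_n)$, and the sequence is tame. If $gz\in W$, then $gz_n\notin V_0\cup\bigcup_kU_k$ for large $n$, because $gz\neq z_*$. Hence
\[
\xi(gz_n)=\phi(g\omega_{n,j_n})\longrightarrow\phi(g\omega).
\]
Together with Lemma \ref{lem:tame}, this gives $(z_n,x_{z_n})\to\Theta(\omega)$.

\emph{The remaining points.} By \eqref{eq:Qsmall}, the set
\[
Q=\bigcup_{g,s\in G}g^{-1}\bigcap_{k:\,s_k=s}Q_k
\]
is null. It suffices to show that every $(z,x)\in X\setminus Q$ with $z\in Z_0$ belongs to $\Theta(Y_0)$. Write $(z,x)=\lim(z_i,x_{z_i})$ with $z_i\in R$.

Suppose that $(z_i)$ is not tame. Then there are $g,s$ with $gz,sgz\notin O$ and $\lambda(gz_i)\neq\lambda(sgz_i)$ for infinitely many $i$. The sets $O_n$ are closed, so $\ell(gz_i)$ and $\ell(sgz_i)$ tend to infinity. For each $k$ with $s_k=s$ we thus have $gz_i\in J_k$ infinitely often. By \eqref{eq:boundary} and since $Q_k$ is closed, $g(z,x)\in Q_k$. This contradicts $(z,x)\notin Q$.

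So $(z_i)$ is tame, and $x(g)=\xi(gz)$ whenever $gz\notin W$. If the orbit of $z$ misses $W$, then $(z,x)=\Theta(\omega)$ for any $\omega\in Y$ over $z$. Otherwise we may translate and assume that $z\in W$. Write $\lambda(z_i)=(n_i,c_i)$ with $c_i\in C_{n_i,j_i}$ and $z_i=f_ic_i$, and put $\omega_i=f_i\omega_{n_i,j_i}\in Y$. We have $n_i\to\infty$, and $d(\pi(\omega_i),z_i)<1/n_i$ by Step 2. Passing to a subsequence, $\omega_i\to\omega$ for some $\omega\in Y$ over $z$. If $gz\in W$, tameness gives $\lambda(gz_i)=(n_i,c_i)$ for large $i$, and then
\[
\xi(gz_i)=\phi(g\omega_i)\longrightarrow\phi(g\omega).
\]
Hence $(z,x)=\Theta(\omega)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
We first approximate $\theta$ by continuous functions. Choose clopen neighborhoods $H_n$ shrinking to $z_*$ with $U_k\subseteq H_n$ for $k>n$, and let
\[
E_n=H_n\cup\bigcup_{i>n}B_{3r_i}C_i.
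\]
Then $\om(E_n)\to0$, and every point of $Z_0$ lies outside $E_n$ for large $n$. Define $\theta_n\colon Y\to\Sigma$ to be $0$ over $H_n$. Elsewhere define it like $\theta$, with the same $b$, but with $O_1\cup\dots\cup O_n$ in place of $O$ and $J_k^n$ in place of $J_k$. The sets $J_k^n$ are clopen and their components have bounded diameter, so $\theta_n$ is defined and continuous on all of $Y$.

If $w\in Z_0\setminus E_n$, then $w\notin O_i$ for $i>n$, and $J_k\cap B_{13r_n}w\subseteq J_k^n$ for $k\leq n$. By Lemma \ref{lem:clusters}(1), $\theta_n=\theta$ over $w$. It follows that $\Theta$ is Borel. It also follows that $\Theta_*$ is a uniform limit of continuous maps on $\cM(Y)$, because under any invariant measure each coordinate of $\Theta$ differs from the one computed with $\theta_n$ with probability at most $\om(E_n)$.

By the Lusin--Souslin theorem, $\Theta$ is a Borel isomorphism onto its image. By Lemma \ref{lem:fibers}, this image has full measure for all measures in $\cM(X)$. So $\Theta_*$ is a continuous affine bijection between compact sets.
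\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Take a clopen set $\emptyset\neq V\neq Z$ and the alphabet $\Sigma=Y\sqcup\{0,1\}$. Send $y$ to $(p(y),x)$, where $x(g)=0$ if $gp(y)\in V$ and $x(g)=gy$ otherwise. Every orbit in $Z$ leaves $V$, so this embeds $Y$ as a subshift over $Z$ vanishing on $V$. Apply Proposition \ref{prop:model} with $V_0=\emptyset$.
\end{proof}

\section{Toeplitz subshifts with a prescribed simplex}\label{sec:toeplitz}

In this section $Z=\oG$, with Haar measure $m$, and $\Sigma$ is finite. It remains to make the $Z$-coordinate readable from the symbols.

\begin{lemma}\label{lem:forget}
Let $X\subseteq\Omega_\Sigma$ be a minimal almost 1-1 extension of $Z$ which vanishes on a non-empty clopen set $V_0$. There is a minimal almost 1-1 extension $X'\subseteq\Omega_\Sigma$ of $Z$ such that:
\begin{enumerate}
\item resetting $x(g)$ to $0$ whenever $gz\in V_0$ is a factor map $X'\to X$, which is one-to-one over the complement of a countable invariant subset of $Z$;
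\item the projection of $X'$ to $\Sigma^G$ is injective, and its image is a Toeplitz subshift.
\end{enumerate}
\end{lemma}
\begin{proof}
We may shrink $V_0$ to a coset of an open normal subgroup $H$. For a subshift $Y$ over $Z$, let $\partial Y$ be the set of $z$ over which $Y$ has two points with different symbols at $1_G$. By Lemma \ref{lem:rigid}, $V_0$ contains rigid sets of every finite cardinality at least $3$. Choose one of them, $N$, so that $|N|\neq|\partial X\cap V'|$ for each of the finitely many cosets $V'$ of $H$. Choose a locally constant map $\chi\colon V_0\setminus N\to\{0,1\}$ taking both values in every neighborhood of every point of $N$.

Let $R$ be the residual set of points outside $GN$ with a singleton fiber in $X$. Then $X=X_\xi$ for a continuous $\xi\colon R\to\Sigma$. Replace $\xi$ by $\chi$ on $R\cap V_0$, call the result $\xi'$, and put $X'=X_{\xi'}$. The resetting map sends $X'$ onto $X$ and is one-to-one over $Z\setminus GN$. Moreover, $\partial X'=\partial X\cup N$.

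Suppose that $(z,x)$ and $(za,x)$ belong to $X'$, with $a\in Z$. The minimal sets $X'$ and $\{(wa,y):(w,y)\in X'\}$ intersect, so they coincide. Hence $(\partial X')a=\partial X'$. Right multiplication by $a$ permutes the cosets of $H$, and $V_0$ is the only coset containing exactly $|N|$ points of $\partial X'$. Thus $Na=N$, and $a$ is the identity. So the projection is injective. Its image is minimal and contains Toeplitz arrays.
\end{proof}

Countable subsets of $Z$ are null. Therefore the map in (1) induces an affine homeomorphism $\cM(X')\to\cM(X)$, and it is a measure conjugacy for every invariant measure.

\begin{proof}[Proof of Theorem \ref{thm:toeplitz}]
That (1) implies (2) is (F1). Conversely, choose clopen sets $\emptyset\neq V_0\subsetneq V\subsetneq Z$. Take $Y$ from Proposition \ref{prop:bauer} if $K$ is Bauer, and from Proposition \ref{prop:nonT} otherwise. Proposition \ref{prop:model} and Lemma \ref{lem:forget} give a Toeplitz subshift of $\{0,1\}^G$ with simplex $K$, which is an almost 1-1 extension of $\oG$. Both steps are measure conjugacies over $Z$ for every invariant measure, so the last assertion follows from Proposition \ref{prop:bauer}.
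\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Rename the symbols so that $\Sigma=\{0,\dots,r-1\}$, and take $V_0,V$ as above. Let $Y_i$ consist of the points $(z,y)$ with $y(g)=0$ if $gz\in V$ and $y(g)=i$ otherwise. The sets $Y_i$ are disjoint copies of $Z$. Apply Proposition \ref{prop:model} and Lemma \ref{lem:forget} to their union. The resulting Toeplitz subshift has exactly $r$ ergodic measures $\nu_i$, each conjugate to $m$.

Let $W'=\{z\in W:b(z)z\notin V\}$. By \eqref{eq:theta}, under $\nu_i$ the symbol at $1_G$ is almost surely a function of $z$ which equals $i$ on $W'$ and does not depend on $i$ outside $W'$. The measures $\nu_i$ are distinct, so $m(W')>0$. For $j\neq i$ we get
\[
\nu_i\{x(1_G)=i\}=\nu_j\{x(1_G)=i\}+m(W'),
\]
and every invariant measure is a convex combination of the $\nu_j$.
\end{proof}

\section{Free minimal subshifts of arbitrary groups}\label{sec:general}

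For a general countably infinite group, we replace the odometer by a free strictly ergodic subshift. Its construction combines nested markers, as in \cite{GJS,ST}, with the method of conditional expectations, which was used for continuous colorings in \cite{Be}.

\subsection{Marker subshifts}
Let $S\ni1_G$ be finite and symmetric. A \emph{partial $S$-marking} is a set $C\subseteq G$ of \emph{markers} such that the sets $Sc$, $c\in C$, are disjoint, together with a map $a\colon C\to\{1,\dots,|S|^5\}$ such that $a(c)\neq a(c')$ when $c'\in S^5c\setminus\{c\}$. It is \emph{complete} if $S^2C=G$. Let $M(S)$ be the set of triples $(C,a,b)$, where $(C,a)$ is a complete $S$-marking and $b\colon C\to\{0,1,2\}$ is arbitrary. With a blank symbol outside $C$, this is a subshift on a finite alphabet.

A point of $M(S)$ determines a finite coloring of $G$ by a local rule: the color of $g$ is $(t,a(tg))$, where $t$ is the first element of $S^2$, in a fixed order, with $tg\in C$. If $s\in S\setminus\{1_G\}$, then $g$ and $sg$ have different colors, because $tst^{-1}\in S^5$. In particular, $s$ fixes no point of $M(S)$.

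Suppose that each element of $G$ has a \emph{rank} in a finite ordered set, and that $g$ and $sg$ have different ranks for $s\in S^5\setminus\{1_G\}$. Then any partial marking has a \emph{greedy completion}: in order of increasing rank, add $g$ to $C$ if $S^2g\cap C=\emptyset$, and give it the least admissible value of $a$. This is again a local rule. It also makes sense almost surely for independent uniform ranks in $[0,1]$, since the expected number of rank-decreasing paths from a given point with $t$ steps in $S^5$ is at most $|S|^{5t}/t!$. Hence $M(S)$ has an invariant measure.

\begin{lemma}\label{lem:markers}
Given $S$, a finite set $F\subseteq G$ and $\eps>0$, there are a finite symmetric set $S'\supseteq F\cup\{1_G\}$ and a continuous equivariant injection $\Psi\colon M(S')\to M(S)$ such that:
\begin{enumerate}
\item every $F$-pattern of $M(S)$ occurs in every point of the image;
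\item any two invariant measures of the image differ by at most $\eps$ on each set that depends only on the coordinates in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Parameters.} Let $\Lambda=\{1,\dots,q\}$, let $\beta$ be the uniform Bernoulli measure on $\Lambda^G$, and let $W=S^{5t}F$. Call $x\in\Lambda^G$ \emph{bad} if it is not injective on $W$, or if it decreases along a path that starts in $F$ and has $t$ steps in $S^5$. Choose $t$ and then $q$ so that the bad set has $\beta$-measure less than $\eps/8$. By Lemma \ref{lem:sampling} there is $D$ such that the function
\[
h=\sum_{p\in\Lambda^W}\big|A_D1_{[p]}-\beta([p])\big|
\]
has $\beta(h)<\eps/8$, where $[p]$ is the cylinder of $p$. Let $E$ be a finite set of coordinates determining $h$.

For each $F$-pattern of $M(S)$, take a point showing it and keep only its markers in $S^2F$, with their labels. No extension of this piece has further markers in $F$. Placing translates of the pieces far apart, we obtain a finite labeled partial marking $(C_*,a_*,b_*)$ such that all its extensions in $M(S)$ contain all $F$-patterns. By Lemma \ref{lem:rigid}, after adding distant markers with $b_*=2$ we may assume that $N=b_*^{-1}(2)$ is rigid.

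Let $S'=S^2S''S^2$, where $S''$ is a large finite symmetric set containing $F$, $EE^{-1}$, $S^5$, $S^5C_*$ and $NN^{-1}N$. Fix $\omega=(C',a',b')\in M(S')$. Let $\kappa$ be the coloring of $G$ that it determines, with colors numbered $1,2,\dots$.

\emph{A configuration with almost uniform statistics.} We define $x=x(\omega)\in\Lambda^G$ one color at a time. Let $h_i(\omega)$ be the mean of $h$ when the symbols at sites of color at most $i$ have their chosen values and the others are independent and uniform. Thus $h_0=\beta(h)$. Let $g$ have color $i$. None of the sets $Ee^{-1}g$, $e\in E$, contains another site of that color. So, given the earlier choices, the sum
\[
\sum_{e\in E}(h_i-h_{i-1})(e^{-1}g\omega)
\]
depends only on the choice of $x(g)$, and its average over these choices is zero. Let $x(g)$ be the least symbol making it non-positive. This is a local equivariant rule. For $\nu\in\cM(M(S'))$, invariance gives
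\[
\nu(h_i-h_{i-1})=\sum_{e\in E}\int_{\{\kappa(e)=i\}}(h_i-h_{i-1})\,d\nu
=\int_{\{\kappa(1_G)=i\}}\sum_{e\in E}(h_i-h_{i-1})(e^{-1}\omega)\,d\nu\leq0.
\]
Therefore $\int h(x(\omega))\,d\nu<\eps/8$. By invariance again, the law of $x|_W$ under $\nu$ is within $\eps/8$ of the uniform law in $\ell^1$.

\emph{The embedding.} Place a copy of $(C_*,a_*,b_*)$ on $C_*c'$ for each $c'\in C'$. Let $(C,a)$ be the greedy completion for the lexicographic rank $(x(g),\kappa(g))$. Each of the disjoint sets $S'c'$ contains at least $|S''|/|S|^2\geq|S'|/|S|^6$ markers of $C$. For large $S''$ this exceeds $|C_*|+l$, where $l=\lceil\log_2(3|S'|^5)\rceil$. Write $(a'(c'),b'(c'))$ in binary as the values of $b$ on the first $l$ markers in $(S'\setminus C_*)c'$, in a fixed order of $S'$. Put $b=0$ on all markers not yet labeled, and let $\Psi(\omega)=(C,a,b)$. Property (1) is clear.

We have $b^{-1}(2)=NC'$. If $Ng\subseteq NC'$, then $Ng\subseteq NN^{-1}Nc'\subseteq S'c'$ for some $c'\in C'$. Hence $Ng=Nc'$, and $g=c'$ by rigidity. So $\Psi(\omega)$ determines $C'$, and then also $a'$ and $b'$.

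\emph{Proof of (2).} Since $\Psi$ is injective, the invariant measures of its image are the measures $\Psi_*\nu$. We have $\nu\{1_G\in C'\}\leq1/|S'|$. So the probability that $W$ meets $C_*C'$, or that $b$ takes a non-zero value in $F$, is at most
\[
\big(|W||C_*|+|F|(|C_*|+l)\big)/|S'|.
\]
This is less than $\eps/8$ for large $S''$. Also, $x$ is bad with probability less than $\eps/4$. Outside these events, all decisions of the greedy completion that affect $F$ are determined by $x|_W$, so the $F$-pattern of $\Psi(\omega)$ is a fixed function of $x|_W$. Its law therefore differs by at most $\eps/2$, on every set, from a law that does not depend on $\nu$.
\end{proof}

\begin{proposition}\label{prop:strict}
Every $M(S)$ contains a free strictly ergodic subshift.
\end{proposition}
\begin{proof}
Let $S_1=S$ and let $\Phi_1$ be the identity. Given an embedding $\Phi_k\colon M(S_k)\to M(S)$, choose a finite set $F\supseteq B_k$ such that $\omega|_F$ determines $\Phi_k(\omega)|_{B_k}$. Apply Lemma \ref{lem:markers} to $S_k$, $F$ and $1/k$, and put $S_{k+1}=S'$ and $\Phi_{k+1}=\Phi_k\circ\Psi$.

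The images of the maps $\Phi_k$ decrease and all carry invariant measures, so their intersection $Z$ carries one too. It is unique by (2). By (1), every point of $Z$ contains every pattern of $Z$, so $Z$ is minimal. Finally, $Z$ embeds into $M(S_{k+1})$ and $S_{k+1}\supseteq B_k$ for every $k$, so $Z$ is free.
\end{proof}

\subsection{Passing to two symbols}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Necessity is (F1). For sufficiency, take $N_0\subseteq\dots\subseteq N_n\subseteq G$ as in Lemma \ref{lem:rigid}, with $1_G\in N_0$ and $|N_0|=2$. Let $S$ be the union of $N_nN_n^{-1}N_n$ and its inverse. Since $|S|\leq2(n+2)^3$, we can fix $n$ with $2^{n-1}\geq6|S|^5$.

Let $Z\subseteq M(S)$ be given by Proposition \ref{prop:strict}. It is an infinite minimal subshift, hence a Cantor set. Let $V_0=\{(C,a,b)\in Z:1_G\notin C\}$, and choose a clopen set $V$ with $V_0\subsetneq V\subsetneq Z$. By Proposition \ref{prop:bauer} or \ref{prop:nonT}, followed by Proposition \ref{prop:model}, there is a minimal subshift $X\subseteq\Omega$ over $Z$ which vanishes on $V_0$ and has $\cM(X)\cong K$. It is free, being an extension of $Z$.

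For a point $((C,a,b),x)$ of $X$, the configuration $x$ is zero outside $C$. For each $c\in C$ write $1$ on $N_1c$, and write $(a(c),b(c),x(c))$ in binary on $w_2c,\dots,w_nc$. Write $0$ everywhere else. This defines a continuous equivariant map $X\to\{0,1\}^G$. If the resulting configuration equals $1$ on $N_1g$, then $N_1g$ meets some $N_nc$ with $c\in C$, so it is contained in $Sc$. The sets $Sc$ are disjoint, hence $N_1g\subseteq N_nc$, and $g=c$ by Lemma \ref{lem:rigid}. Thus the configuration determines $C$, and then $a$, $b$ and $x$. The map is an embedding.
\end{proof}

\begin{remark}
For simplices which are not Bauer, the construction controls $\cM(X)$ only up to affine homeomorphism. We make no claim about the isomorphism classes of the ergodic measures in that case.
\end{remark}

\end{document}
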